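\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{themain}{Theorem}
\renewcommand{\thethemain}{\Alph{themain}}
\newtheorem*{facts}{Known facts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathbb H^3}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\III}{\mathrm{I\!I\!I}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
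\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Proper CGC surfaces in $\h$]{Proper constant Gaussian curvature surfaces of arbitrary conformal type in the three-dimensional hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, Secondary 53C43, 30C62, 30F30}
\keywords{Constant Gaussian curvature; hyperbolic 3-space; period problem; Runge approximation}

\begin{abstract}
Inoguchi and Kobayashi classified the weakly complete surfaces of constant Gaussian curvature $-1<K<0$ in $\h$ whose second fundamental form has the conformal type of the disk or the plane. We show that every open Riemann surface, of finite or infinite topology, is the conformal type of such a surface, and that the surface can be chosen properly immersed, hence complete. This follows from an approximation theorem of Runge type. The Klotz differential can be prescribed approximately on any finite union of disjoint disks. On the disk and on the plane, a dense set of holomorphic quadratic differentials gives proper surfaces, and a residual set gives complete ones.
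\end{abstract}
\maketitle

\section*{Introduction}
By the Gauss equation, an immersed surface of constant Gaussian curvature $-1<K<0$ in the hyperbolic three-space $\h$ is locally strictly convex. We fix such a $K$ throughout and speak of \emph{$K$-surfaces}. The second fundamental form makes a $K$-surface into a Riemann surface, its \emph{conformal type}. The $(2,0)$-part of the first fundamental form is then holomorphic and is called the \emph{Klotz differential}. A $K$-surface is \emph{weakly complete} if the metric $\I+(1+K)^{-1}\III$ is complete. Thus
\[
\text{properly immersed}\ \Longrightarrow\ \text{complete}\ \Longrightarrow\ \text{weakly complete}.
\]
Two descriptions of the largest of these classes are available.

\begin{facts}\mbox{}
\begin{enumerate}
\item {\rm(Inoguchi--Kobayashi \cite{IK}.)} Let $M$ be the unit disk $\D$ or the plane $\C$. Up to rigid motions, the weakly complete $K$-surfaces of conformal type $M$ correspond bijectively, through the Klotz differential, to the holomorphic quadratic differentials on $M$, the constants on $\C$ being excluded. A differential on $\D$ which is bounded for the Poincar\'e metric gives a complete surface.
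\item {\rm(Labourie \cite{La2}, Smith \cite{S2,S3}.)} A local homeomorphism from a surface to $\Ch=\p_\infty\h$ is the hyperbolic Gauss map of a unique weakly complete $K$-surface, unless it is a covering of the complement of at most two points.
\end{enumerate}
\end{facts}

On a general Riemann surface $M$, the first description produces a surface only on the universal cover. It descends to $M$ if its monodromy is trivial, and this period problem is left open at the end of \cite[Section 3]{IK}. The second description has no period problem, but it controls the conformal type only up to a quasiconformal distortion. In particular, the conformal type is not prescribed in the complete examples of Rosenberg and Spruck \cite{RS}, or in those which Smith \cite{S1} obtains from ramified coverings.

Completeness is delicate even for $M=\C$, where it amounts to the surjectivity of a harmonic map $\C\to\mathbb H^2$. It fails for all polynomial differentials \cite{HTTW} and for large classes of transcendental ones \cite{ATW}. That it can hold at all is the theorem of Collin and Rosenberg \cite{CR}, which disproved a conjecture of Schoen and Yau.

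Our first aim is an approximation theorem which controls the periods, the conformal type and the behavior at infinity simultaneously. An open subset $\Omega$ of an open Riemann surface $M$ is called \emph{Runge} if $M\setminus\Omega$ has no compact component.

\begin{themain}\label{thm:A}
Let $M$ be an open Riemann surface, and let $\Omega\Subset M$ be a nonempty Runge open set with finitely many components. Every weakly complete $K$-surface $\Omega\to\h$ of conformal type $\Omega$ is the limit, in $C^\infty_{\rm loc}(\Omega)$, of properly immersed $K$-surfaces $M\to\h$ of conformal type $M$.
\end{themain}

This is proved in Section \ref{sbsc:A}. Our second aim is to determine all conformal types.

\begin{themain}\label{thm:B}
For a connected Riemann surface $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is not compact.
\item $M$ is the conformal type of a weakly complete $K$-surface in $\h$.
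\item $M$ is the conformal type of a complete $K$-surface in $\h$.
\item $M$ is the conformal type of a properly immersed $K$-surface in $\h$.
\end{enumerate}
\end{themain}

This is proved in Section \ref{sbsc:B}. The analogous existence theorem for proper minimal surfaces in $\R^3$ is due to Alarc\'on and L\'opez \cite{AL}. For mean curvature one in $\h$, complete surfaces of every open conformal type are constructed in \cite{ACH}, where properness is recorded as an open question. Those constructions use holomorphic null curves, which are not available for $K$-surfaces.

Finally we return to the classification by quadratic differentials. Let $\QD(M)$ be the space of holomorphic quadratic differentials on $M$, with the topology of locally uniform convergence. Applied to the universal cover, the theorem of \cite{IK} identifies the congruence classes of weakly complete $K$-surfaces of conformal type $M$ with a subset $\QD_0(M)\subset\QD(M)$, the solution set of the period problem. Let
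\[
\QD_{\rm p}(M)\subset\QD_{\rm c}(M)\subset\QD_0(M)
\]
be the subsets corresponding to proper and to complete surfaces.

\begin{themain}\label{thm:C}
Let $M$ be an open Riemann surface.
\begin{enumerate}
\item Let $C\subset M$ be a finite union of disjoint closed disks. Every holomorphic quadratic differential defined near $C$ is a uniform limit on $C$ of elements of $\QD_{\rm p}(M)$.
\item If $M=\D$ or $\C$, then $\QD_{\rm p}(M)$ is dense in $\QD(M)$, and $\QD_{\rm c}(M)$ contains a dense $G_\delta$ subset of $\QD(M)$.
\end{enumerate}
\end{themain}

This is proved in Section \ref{sbsc:C}.

To prove Theorem \ref{thm:A} we enlarge the domain of a single-valued Gauss map, so that periods never appear. The main step is an extension across a collar of arbitrary conformal modulus. We cut the collar into many narrow cells and let the Gauss map wind, in each cell, many times around two nearby points of $\Ch$. Over most of the cell the surface is then close to the geodesic joining these points. This geodesic is far from the origin, which gives properness. It also determines the second conformal structure up to a small error, and we choose the rate of winding so that this structure is the given one. A quasiconformal map close to the identity removes the error.

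Several ingredients come from earlier work. The degeneration of $K$-surfaces to geodesics is due to Labourie \cite{La1,La2}, and the cells are truncated versions of Nevanlinna's logarithmic ends. The scheme of small quasiconformal corrections on the pieces of an exhaustion is taken from Bishop and Rempe \cite{BR}. The alternation of handles and collars follows \cite{AL}, and thin handles at infinity were used for minimal surfaces by Mart\'in and White \cite{MW}.

Section \ref{sc:pre} fixes notation and states the result on Gauss maps that we quote. Section \ref{sc:conv} studies how a surface depends on its Gauss map. The construction occupies Section \ref{sc:approx}, and Section \ref{sc:class} draws the consequences for the classification. An appendix treats the Beltrami equation.

\section{Preliminaries}\label{sc:pre}
This section collects the structure equations and the basic properties of the hyperbolic Gauss map. Surfaces are connected unless otherwise stated. On a disconnected open set, all notions are understood componentwise.

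\subsection{Structure equations}
We regard $\h$ as a hyperboloid in the Minkowski space $\mathbb E^{1,3}$, fix a point $o\in\h$, and put
\[
\sigma=\sqrt{1+K}=\tanh d_0,\qquad d_0>0.
\]
For a $K$-surface $f:S\to\h$, let $n$ be the unit normal for which $\II=-\langle df,dn\rangle$ is positive. Then $dn=-df\circ B$ with $B>0$ and $\det B=\sigma^2$.

Let $z$ be a conformal coordinate for $\II$. By \cite[Sections 1 and 2]{IK}, there are a real function $u$ and a holomorphic function $Q$ with $|Q|<e^u$ such that
\[
\I=|\theta|^2,\qquad \II=\re(\theta\bar\psi),\qquad \III=|\psi|^2,
\]
where
\[
\theta=e^{u/2}dz+\bar Qe^{-u/2}d\bar z,\qquad
\psi=\sigma\,(e^{u/2}dz-\bar Qe^{-u/2}d\bar z).
\]
The Klotz differential is $Q\,dz^2$, and the Gauss equation reads
\begin{equation}\label{eq:Gauss}
u_{z\bar z}=\frac{|K|}{2}\,(e^u-|Q|^2e^{-u}).
\end{equation}
If $e_1,e_2$ is the frame dual to $\re\theta,\im\theta$ and $E=e_1-ie_2$, then
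\begin{equation}\label{eq:frame}
df=\re(\theta E),\quad dn=-\re(\psi E),\quad
dE=\tfrac12(u_zdz-u_{\bar z}d\bar z)E+\bar\theta f+\bar\psi n .
\end{equation}
The weak metric $\I+\sigma^{-2}\III=2(e^u+|Q|^2e^{-u})|dz|^2$ is conformal to $\II$.

\subsection{The hyperbolic Gauss map}
We identify $\Ch$ with the set of rays $[\xi]$ in the future light cone. The visual metric from a point $x\in\h$ is $ds_x^2=\langle d\xi,d\xi\rangle/\langle\xi,x\rangle^2$. It has curvature one and satisfies $ds_x\le e^{\dist(x,y)}ds_y$. Each round disk has the form $D_v=\{[\xi]:\langle\xi,v\rangle>0\}$ for a unit spacelike vector $v$, and its Poincar\'e metric is $ds^2_{D_v}=\langle d\xi,d\xi\rangle/\langle\xi,v\rangle^2$.

The \emph{hyperbolic Gauss map} of $f$ is $g=[f-n]:S\to\Ch$. It is a local diffeomorphism. We orient $S$ by $g$; this is the orientation meant in the term conformal type. Put
\[
\I^*=\langle d(f-n),d(f-n)\rangle=\I+2\,\II+\III=|\theta+\psi|^2 .
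\]
Then
\begin{equation}\label{eq:Istar}
\I^*=g^*ds^2_{f(p)}\ \text{ at } p,\qquad \I\le \I^*,\qquad
4\sigma^2e^u|dz|^2\le \I^*\le 4e^u|dz|^2 .
\end{equation}
Hence $f$ is weakly complete exactly when $\I^*$ is complete, and $g$ has dilatation at most $1/\sigma$ with respect to $\II$. We use the second known fact in the following form.

\begin{theorem}[{\cite[Theorem 1.2.2]{S3}}; see also {\cite[Theorem 1.2.6]{S2}}]\label{thm:Smith}
Let $g:S\to\Ch$ be a local homeomorphism, and give $S$ the smooth structure pulled back by $g$. If $g$ is a covering of the complement of at most two points, then no weakly complete $K$-surface has Gauss map $g$. Otherwise there is exactly one.
\end{theorem}

We denote this surface by $f[S,g]$. We say that a disk $D\subset\Ch$ \emph{lifts through} $p\in S$ if $g$ has a continuous right inverse on $D$ whose image contains $p$. We also set
\[
\delta_S(p)=\inf\{\operatorname{diam}g(c) : c \text{ is a divergent path in $S$ starting at } p\},
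\]
where the diameter is measured by $ds_o$. If $p\in S'\subset S$, then $\delta_{S'}(p)\le\delta_S(p)$.

\begin{definition}
The pair $(S,g)$ is \emph{bordered} if $S$ is the interior of a compact topological surface $\bar S$ with boundary, $g$ extends continuously to $\bar S$, and $g(\p S)$ is infinite.
\end{definition}

For a covering of $\Ch\setminus F$ with $F$ finite, every limit along a divergent path lies in $F$. Thus $f[S,g]$ exists for every bordered pair, and we call this surface bordered too. For a bordered pair, $\delta_S(p)$ is also the infimum of $\operatorname{diam}g(c)$ over the paths $c$ in $\bar S$ from $p$ to $\p S$. In particular $\delta_S(p)\to0$ as $p\to\p S$.

\subsection{Runge sets}
An open set $\Omega$ in an open Riemann surface $M$ is Runge if and only if $H_1(\Omega;\Z)\to H_1(M;\Z)$ is injective. We call a smoothly bounded compact subsurface Runge if its interior is. Every open Riemann surface is exhausted by connected Runge subsurfaces. Consequently a Runge open set with finitely many components is exhausted by subsurfaces which are Runge in $M$ and meet each component in a connected set.

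\section{Convergence of weakly complete surfaces}\label{sc:conv}
In this section we first locate a surface in $\h$ in terms of its Gauss map, and then study limits. Lemmas \ref{lm:lift} and \ref{lm:upper} are variants of the estimates of \cite{La2,S2}, and Lemma \ref{lm:compact} is a form of Labourie's compactness theorem \cite{La1}. We prove them in the form we need.

\subsection{A priori estimates}
For $p\in S$, let $\Delta(p)$ be the open disk of radius $1$ about $g(p)$ for the metric $ds_{f(p)}$.

\begin{lemma}\label{lm:lift}
Let $f$ be weakly complete. Then $\Delta(p)$ lifts through $p$. Consequently $g$ maps no divergent path starting at $p$ into a compact subset of $\Delta(p)$, and
\begin{equation}\label{eq:far}
\dist(o,f(p))\ge-\log\delta_S(p).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize a radius of $\Delta(p)$ by arclength $t$, and let $\lambda(t)$ be the $\I^*$-length of its partial lift from $p$. Along this lift, $f$ stays within distance $\lambda(t)$ of $f(p)$. So \eqref{eq:Istar} gives $\lambda'\le e^{\lambda}$, and $\lambda(t)\le-\log(1-t)$. Since $\I^*$ is complete, all radii lift, and hence so does the disk.

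A path from $p$ whose image lies in a compact subset of $\Delta(p)$ remains in the lift of that subset, so it is not divergent. Thus the image of a divergent path from $p$ has diameter at least $1$ for $ds_{f(p)}$. Now \eqref{eq:far} follows from $ds_{f(p)}\le e^{\dist(o,f(p))}ds_o$.
\end{proof}

For a unit spacelike vector $v$, put $a=\langle f,v\rangle$, $b=-\langle n,v\rangle$ and $h=a+b$, and let $v^\top$ be the component of $v$ tangent to the surface. With respect to $\I$ we have
\begin{equation}\label{eq:ab}
\operatorname{grad}a=v^\top,\quad \operatorname{grad}h=(1+B)v^\top,\quad
\nabla v^\top=a-bB,\quad |v^\top|^2=1+a^2-b^2 .
\end{equation}
At any point,
\begin{equation}\label{eq:max}
v^\top=0\ \text{ and }\ a-bB\le0\quad\Longrightarrow\quad a\le\sinh d_0\ \text{ and }\ h\le e^{d_0}.
\end{equation}
Indeed, if $b<0$ then $a<0$ and there is nothing to prove. Otherwise $a=\sinh d$ and $b=\cosh d$ for some $d$, and $\tanh d$ is at most the smaller eigenvalue of $B$, hence at most $\sigma$.

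\begin{lemma}\label{lm:upper}
If $D_v$ lifts through $p$, then $\langle f(p),v\rangle\le\sinh d_0$, and $\I^*\le e^{2d_0}g^*ds^2_{D_v}$ at $p$.
\end{lemma}

\begin{proof}
By approximating $D_v$ from inside, we may assume that its closure lifts. Then $h$ is positive on the lifted disk and vanishes on its boundary. For $\varepsilon>0$, the function $a+\varepsilon\log h$ therefore has a maximum in the lifted disk. Its gradient is $(1+\varepsilon h^{-1}(1+B))v^\top$, so $v^\top=0$ at the maximum. The Hessian there is $(1+\varepsilon h^{-1}(1+B))(a-bB)$, so $a-bB\le0$. By \eqref{eq:max},
\[
a+\varepsilon\log h\le\sinh d_0+\varepsilon d_0
\]
on the whole lifted disk. Let $\varepsilon\to0$ and $\varepsilon\to\infty$, and note that $\I^*=h^2g^*ds^2_{D_v}$.
\end{proof}

\begin{lemma}\label{lm:trap}
Let $(S,g)$ be bordered, let $f=f[S,g]$, and let $P\subset\bar S$ be a closed topological disk whose boundary circle $\p P$ meets $\p S$. If $g(\p P)$ lies in an open round disk $D$ of $ds_o$-radius $r<1$, then
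\[
\dist(o,f)\ge\log(1/r)-\max(2,d_0)\quad\text{on } P\cap S .
\]
\end{lemma}

\begin{proof}
Write $D=D_{-v}$. The half-space over $D$ is $\mathcal H=\{x:\langle x,v\rangle\le0\}$, and $\langle x,v\rangle=\sinh\dist(x,\mathcal H)$ outside it. From a point at distance $d$ from $\mathcal H$, the disk $D$ has visual radius $\arcsin(1/\cosh d)$. In particular $\dist(o,\mathcal H)\ge\log(1/r)$.

Choose an open collar of $\p P$ in $P$ which $g$ maps into $D$. Each point $p\in S$ of the collar is the starting point of a divergent path within the collar. By Lemma \ref{lm:lift}, $D$ has diameter at least $1$ for $ds_{f(p)}$, which gives $a(p)\le\sinh2$. The rest of $P$ is a compact subset of $S\cap(P\setminus\p P)$. So either $a\le\sinh2$ on $P\cap S$, or $a$ attains its maximum over $P\cap S$ at an interior point, where \eqref{eq:max} applies. In both cases $f(P\cap S)$ lies within distance $\max(2,d_0)$ of $\mathcal H$.
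\end{proof}

\subsection{Compactness}
Let $g:U\to\Ch$ be a local diffeomorphism. A sequence of weakly complete $K$-surfaces $f_j:S_j\to\h$ \emph{lies over} $(U,g)$ if $U$ and $S_j$ have a common open subset $U_j$ on which the Gauss map of $f_j$ is $g$, and each compact subset of $U$ is contained in $U_j$ for large $j$. Quantities belonging to $f_j$ carry the index $j$.

\begin{lemma}\label{lm:compact}
A sequence lying over $(U,g)$ has a subsequence with one of the following properties.
\begin{enumerate}
\item There is $\omega\in\Ch\setminus g(U)$ such that $f_j(p)\to\omega$ for all $p\in U$. Moreover $\I_j^*\to0$ at $p$, and each compact subset of $\Ch\setminus\{\omega\}$ lies in $\Delta_j(p)$ for large $j$.
\item $(f_j,n_j)$ converges in $C^\infty_{\rm loc}(U)$, and $\lim f_j$ is a $K$-surface with Gauss map $g$.
\item $(f_j,n_j)$ converges in $C^\infty_{\rm loc}(U)$ to a map into the unit normal bundle of a geodesic, whose endpoints are omitted by $g$. If these endpoints are $0$ and $\infty$, and locally $g=e^{s+it}$, then $\I_j\to ds^2$, $\III_j\to dt^2$ and $\I_j^*\to ds^2+dt^2$.
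\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in U$, a fixed small disk $D_v$ about $g(p)$ lifts through $p$ to $S_j$ for all large $j$. By Lemma \ref{lm:upper}, the metrics $\I_j\le\I_j^*$ are locally uniformly bounded. If $f_j$ is unbounded at one point, a subsequence therefore converges at every point to the same $\omega\in\Ch$. Since $\langle f_j(p),v\rangle\le\sinh d_0$, we have $\omega\ne g(p)$. The metrics $ds_{f_j(p)}$ tend to zero locally uniformly on $\Ch\setminus\{\omega\}$, and (1) follows.

Otherwise $f_j$ is locally bounded, and $\I_j^*$ is locally uniformly comparable with $g^*ds_o^2$. Let $U'\Subset U$ be a lifted round disk about $p$, and let $z_j:U'\to\D$ be biholomorphic for $\II_j$, with $z_j(p)=0$. These maps are $\sigma^{-1}$-quasiconformal in the coordinate $g$. After passing to a subsequence, they and their inverses converge uniformly to homeomorphisms.

Let $u_j,Q_j$ be the data of $f_j$ in the coordinate $z_j$. By \eqref{eq:Istar}, the integrals $\int_{\D}e^{u_j}$ are bounded above, and the integrals $\int_{|z|<1/2}e^{u_j}$ are bounded away from zero. Since $u_j$ is subharmonic, it is locally bounded above. Hence $Q_j$ and the Laplacian of $u_j$ are locally bounded, and Harnack's inequality bounds $u_j$ locally from below. By elliptic regularity for \eqref{eq:Gauss}, a subsequence of $(u_j,Q_j)$ converges smoothly to a solution $(u,Q)$ with $|Q|\le e^u$.

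The frames at $z=0$ are bounded. So by \eqref{eq:frame} we may assume that $(f_j,n_j)\circ z_j^{-1}$ converges smoothly. The same then holds for $g\circ z_j^{-1}$, and its limit has invertible differential by \eqref{eq:Istar}. Thus $z_j$ and $(f_j,n_j)$ converge in $C^\infty_{\rm loc}(U')$. A diagonal argument gives a smooth limit $(f,n)$ on $U$.

Near a point where $|Q|=e^u$, the function $\phi=u-\log|Q|\ge0$ satisfies $\phi_{z\bar z}=|K||Q|\sinh\phi$. It vanishes identically there by the strong maximum principle. So the set where $df$ has rank one is open and closed. If it is empty, (2) holds. Otherwise we can choose local coordinates $x+iy$ with $Q=1$ and $u=0$, and \eqref{eq:frame} becomes
\[
df=2e_1\,dx,\qquad de_1=2f\,dx,\qquad dn=-2\sigma e_2\,dy,\qquad de_2=2\sigma n\,dy .
\]
Thus $f$ runs along a geodesic and $n$ turns around it. For the geodesic from $0$ to $\infty$, the functions $s=\log|g|$ and $t=\arg g$ are the arclength and the angle. This gives (3).
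\end{proof}

\subsection{Stability and degeneration}
Case (a) of the next lemma is essentially Smith's monotone convergence theorem \cite[Theorem 1.2.5]{S2}. Case (b) allows us to enlarge the domain.

\begin{lemma}\label{lm:stable}
Let $f=f[S,g]$, and let the sequence $f_j:S_j\to\h$ lie over $(S,g)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $S_j\subset S$ and $f_j=f[S_j,g]$.
\item[(b)] $(S,g)$ is bordered, and $\limsup_j\delta_{S_j}\le\delta_S$ on $S$.
\end{enumerate}
Then $f_j\to f$ in $C^\infty_{\rm loc}(S)$.
\end{lemma}

\begin{proof}
Take any subsequence as in Lemma \ref{lm:compact}. We show that (1) does not occur and that $\lim\I_j^*$ is complete.

In case (a), the disk $\Delta_j(p)$ lifts through $p$ to $S_j$, hence to $S$. Its Poincar\'e metric at the center is a universal multiple of $ds^2_{f_j(p)}$. So Lemma \ref{lm:upper}, applied to $f$, gives $\I^*\le c\,\I_j^*$ with $c$ depending only on $K$. Both claims follow.

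In case (b), suppose that (1) holds. Take $p$ close to a point of $\p S$ at which $g\neq\omega$, so that $\delta_S(p)$ is smaller than the distance from $g(p)$ to $\omega$. For large $j$ there are then divergent paths in $S_j$ from $p$ whose images lie in a fixed compact subset of $\Ch\setminus\{\omega\}$. This contradicts Lemma \ref{lm:lift}. Next, \eqref{eq:far} gives $\dist(o,\lim f_j)\ge-\log\delta_S$. So $\lim f_j$ is a proper map, and $\lim\I_j^*\ge\lim\I_j$ is complete.

If (3) held, $g$ would be a local isometry from a complete surface to the flat cylinder $\C\setminus\{0\}$, after a M\"obius transformation. It would then be a covering, which contradicts the existence of $f$. So (2) holds and the limit is weakly complete. It equals $f$ by Theorem \ref{thm:Smith}.
\end{proof}

\begin{lemma}\label{lm:tube}
For every $\varepsilon>0$ there is $r>0$ with the following property. Let $f:S\to\h$ be a weakly complete $K$-surface. Suppose that $\tau=s+it$ maps an open subset of $S$ homeomorphically onto a disk $\{|\tau-\tau_0|<r\}$, and that $g=A(e^\tau)$ there for a M\"obius transformation $A$. Then, at $\tau_0$, the Beltrami coefficient of $\II$ with respect to $ds^2+\sigma^{-2}dt^2$ has modulus less than $\varepsilon$.
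\end{lemma}

\begin{proof}
After a translation of $\tau$ and a rigid motion, we have $\tau_0=0$ and $A=\mathrm{id}$. Any sequence of such surfaces with $r_j\to\infty$ lies over $(\C,\exp)$. Alternative (1) of Lemma \ref{lm:compact} cannot occur for it. Indeed, $\omega$ would be $0$ or $\infty$, so the unit circle would lie in $\Delta_j(0)$ and have a closed lift through $\tau=0$, whereas this lift ends at $2\pi i$.

Hence $\I_j^*$ stays bounded below at the center along every such sequence. So there are $r_0,c>0$ such that $\I^*\ge c|d\tau|^2$ at the center whenever $r\ge r_0$.

Now take a sequence of counterexamples with $r_j\to\infty$, and a convergent subsequence. Applying the last inequality at each point of $\C$, we see that $\lim\I_j^*$ is complete. Thus Theorem \ref{thm:Smith} excludes (2). So (3) holds, with endpoints $0$ and $\infty$. The weak metrics, which are conformal to $\II_j$, converge to $ds^2+\sigma^{-2}dt^2$. This is a contradiction.
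\end{proof}

\section{Approximation by proper surfaces}\label{sc:approx}
In this section $M$ is an open Riemann surface with a fixed conformal metric, used to measure areas and $C^k$-norms. Let $W\Subset M$ be open, and let $g:W\to\Ch$ be a $\Lambda$-quasiregular local homeomorphism for which $f[W,g]$ exists. The second conformal structure of $f[W,g]$ is smooth in the local coordinate $g$. With respect to the complex structure of $M$ it is therefore given by a measurable Beltrami differential $\mu[W,g]$, of dilatation at most $\Lambda/\sigma$. We extend $\mu[W,g]$ by zero outside $W$. Our task is to enlarge $W$ while keeping $\mu[W,g]$ small in $L^1$.

\subsection{A periodic model}
Write $\zeta=x+iy$. The function $w=\sin\zeta$ maps the half-strip $\Pi=\{|x|\le\pi/2,\ y\ge0\}$ homeomorphically onto the closed upper half-plane, and conformally in the interior. Put
\[
\Pi'=\{\zeta\in\Pi:\im w\le1\},\qquad T=\{|x|\le\pi/2,\ 0\le y\le1\}.
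\]

\begin{lemma}\label{lm:model}
There is a locally bi-Lipschitz quasiconformal homeomorphism $G:\Pi'\to T\setminus\{i\pm\pi/2\}$ which maps the two vertical sides of $\Pi'$ into the corresponding sides of $T$ and satisfies
\[
G(-\bar\zeta)=-\overline{G(\zeta)},\qquad G(\zeta)=\zeta\ \text{ if } y=0,\qquad
G=i+\tfrac\pi2\tanh(\re w)\ \text{ if }\im w=1 .
\]
\end{lemma}

\begin{proof}
It suffices to define $G$ for $x\ge0$, preserving the imaginary axis. For $\re w\ge2$, put
\[
G=i+\frac\pi2-\frac\pi2\,\bigl(1-\tanh(\re w)\bigr)\,e^{i\pi(1-\im w)/2}.
\]
This is a homeomorphism onto a punctured quarter disk in $T$ at the corner $i+\pi/2$. The derivatives of $\log(i+\pi/2-G)$ with respect to $\re w$ and $\im w$ are $-(1+\tanh(\re w))$ and $-i\pi/2$. So $G$ is quasiconformal there.

What remains of the right halves of $\Pi'$ and $T$ are two compact curvilinear pentagons with right angles. On three sides $G$ is already prescribed as a diffeomorphism, and we take it affine on the two vertical sides. Both pentagons are bi-Lipschitz images of a closed disk, so this boundary map has a bi-Lipschitz extension.
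\end{proof}

We extend $G$ by $G(\zeta+\pi)=G(\zeta)+\pi$, which is consistent by the symmetry. This gives a homeomorphism from $\bigcup_k(\Pi'+k\pi)$ onto the strip $\{0\le y\le1\}$ minus the points $i+\pi/2+k\pi$.

\subsection{Extension across a collar}
\begin{proposition}\label{prp:collar}
Let $L\subset M$ be a smoothly bounded compact connected subsurface, and let $W\Subset\Int L$ be a smoothly bounded domain such that $L\setminus W$ is a collar of $\p L$. Let $g$ be an orientation preserving local diffeomorphism from a neighborhood of $\bar W$ to $\Ch$, of dilatation at most $2/\sigma$. Then for large $N$ there are bordered pairs $(W_N,g_N)$, with $\bar W\subset W_N\subset L$ and $g_N=g$ on $W$, which have the following properties as $N\to\infty$.
\begin{enumerate}
\item The inclusion $W\subset W_N$ is a homotopy equivalence, and each compact subset of $\Int L$ eventually lies in $W_N$.
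\item $g_N$ is $\Lambda$-quasiregular, where $\Lambda$ depends only on $K$.
\item $\delta_{W_N}\le\delta_W+O(1/N)$ on $W$, and $f[W_N,g_N]\to f[W,g]$ in $C^\infty_{\rm loc}(W)$.
\item $\dist(o,f[W_N,g_N])\to\infty$ uniformly on $W_N\setminus W$.
\item $\int_{L\setminus W}|\mu[W_N,g_N]|\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe the construction in one component of $L\setminus W$ and carry it out in all of them. This annulus is conformally equivalent, smoothly up to the boundary, to $\{0\le\im z\le Y\}/\pi\Z$, with $\im z=0$ corresponding to a component of $\p W$. There $g$ restricts to a smooth immersed $\pi$-periodic curve $\gamma$. We choose the coordinate on $\Ch$ so that $\gamma$ avoids $\infty$. Put $\zeta=x+iy=Nz$ and $\gamma_N(x)=\gamma(x/N)$.

\emph{A thin strip along $\gamma$.} Let $\ell:\R\to\C$ be the piecewise affine interpolation of $\gamma_N+i\gamma_N'$ at the points $\pi/2+k\pi$. Define
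\[
H(x+iy)=(1-y)\gamma_N(x)+y\,\ell(x),\qquad 0\le y\le1 .
\]
Here $|\gamma_N'|$ is comparable with $1/N$, while $\ell'-\gamma_N'$ and $\ell-\gamma_N-i\gamma_N'$ are $O(N^{-2})$. Hence
\[
H_x=\gamma_N'(x)\,(1+O(1/N)),\qquad H_y=i\gamma_N'(x)\,(1+O(1/N)).
\]
For large $N$, the map $H$ is thus locally bi-Lipschitz and orientation preserving, with dilatation at most $2$. Let $A_k$ be the complex affine map with $A_k(t)=\ell(k\pi+\pi t/2)$ for $t\in[-1,1]$.

\emph{The cells.} For large $N$ there is a positive integer $m$ such that $X=1+m\pi/\sigma$ satisfies
\[
NY-3\le\log X\le NY-2 .
\]
On $\Pi+k\pi$, where $k\in\Z/N\Z$, we use the coordinates
\[
w=\sin(\zeta-k\pi),\qquad \tau=\re w+i\sigma(\im w-1).
\]
The $k$-th cell is the closed topological disk $P_k=\{|\re w|\le X,\ 0\le\im w\le X\}$. Since $\sinh y\le|w|\le\cosh y$, the cell contains all points of $\Pi+k\pi$ with $y\le\log X$, and on it $y\le\log(4X)<NY$. Adjacent cells meet along a vertical segment $0\le y\le\operatorname{arcosh}X$. The union of the cells is a closed annulus attached to $\p W$. Let $W_N$ be the interior of the union of $\bar W$ with all cells. Then (1) holds.

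\emph{The Gauss map.} On $P_k$, define
\[
g_N=\begin{cases}H\circ G&\text{if }\im w\le1,\\ A_k(\tanh\tau)&\text{if }\im w\ge1.\end{cases}
\]
By Lemma \ref{lm:model}, both expressions equal $A_k(\tanh(\re w))$ for $\im w=1$, and the first equals $g$ for $y=0$. The first expression is also a local homeomorphism across the common sides of the cells. Along each of the seams $y=0$ and $\im w=1$, two orientation preserving local homeomorphisms agree on an immersed arc, so locally they cover opposite sides of it. Hence $g_N$ is a locally Lipschitz local homeomorphism on $W_N$. It is continuous on $\bar W_N$ and takes infinitely many values on $\p W_N$. Its dilatation is bounded by the larger of $2/\sigma$ and twice the dilatation of $G$. This proves (2).

\emph{Position of the surface.} On the side $\im w=X$ we have $\im\tau=m\pi$, so $\tanh\tau\in[-1,1]$. On the sides $\re w=\pm X$ we have $|\tanh\tau|\le\coth X<2$. Therefore
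\[
g_N(\p P_k)\subset H(T+k\pi)\cup A_k(\{|t|\le2\}),
\]
and this set lies within distance $O(1/N)$ of $\gamma(k\pi/N)$, uniformly in $k$. Lemma \ref{lm:trap} gives (4). Every point of $\p W$ is joined to $\p W_N$ along some $\p P_k$. This gives the inequality in (3), and the convergence follows from Lemma \ref{lm:stable}(b).

\emph{The conformal structure.} On the rectangle $\mathcal R=\{|\re w|<X,\ 1<\im w<X\}$, the map $g_N$ is a M\"obius transformation of $e^{2\tau}$. Moreover
\[
(d\re\tau)^2+\sigma^{-2}(d\im\tau)^2=|dw|^2,
\]
and $w$ is a holomorphic coordinate of $M$. Let $0<\varepsilon<1$. By Lemma \ref{lm:tube} there is $r$, independent of $N$ and $k$, such that $|\mu[W_N,g_N]|<\varepsilon$ at all points of $\mathcal R$ at $w$-distance more than $r$ from $\p\mathcal R$. If
\[
|x-k\pi|\le\pi/2-\varepsilon,\qquad y_0\le y\le NY-4,
\]
then $\im w\ge\sin\varepsilon\,\sinh y_0$ and $|w|\le X/e$. For a suitable $y_0=y_0(\varepsilon)$ and all large $N$, these points therefore satisfy $|\mu[W_N,g_N]|<\varepsilon$. The rest of the annulus has area at most $2\varepsilon Y+\pi(y_0+4)/N$ in the coordinate $z$. As $\varepsilon$ is arbitrary, (5) follows.
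\end{proof}

\subsection{The inductive construction}\label{sbsc:A}
\begin{proposition}\label{prp:step}
Let $\Omega$ be as in Theorem \ref{thm:A}, and let $f:\Omega\to\h$ be a weakly complete $K$-surface of conformal type $\Omega$. Let $C\subset\Omega$ and $C'\subset M$ be compact, and let $k\ge1$ and $\varepsilon>0$. Then there are a connected Runge open set $\Omega'\Subset M$ containing $C\cup C'$ and a bordered $K$-surface $f':\Omega'\to\h$ of conformal type $\Omega'$ such that $\|f'-f\|_{C^k(C)}<\varepsilon$.

If moreover $\delta_\Omega\le e^{-R}$ outside a compact set $C^-\subset\Int C$, then we can arrange that $\dist(o,f')\ge R-1$ on $\Omega'\setminus C$.
\end{proposition}

\begin{proof}
Let $g$ be the Gauss map of $f$. Fix a connected compact Runge subsurface $L$ with $\bar\Omega\cup C'\subset\Int L$, and an open set $V$ with $C\subset V\Subset\Omega$. We modify $(\Omega,g)$ in three steps and correct the conformal structure in a fourth. Statements involving $R$ refer to the additional hypothesis.

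\emph{Step 1: shrinking.} Exhaust $\Omega$ by compact Runge subsurfaces $\Sigma$ which meet each component in a connected set, and put $W'=\Int\Sigma$. By Lemma \ref{lm:stable}(a), $f[W',g]\to f$ in $C^\infty_{\rm loc}(\Omega)$ along the exhaustion. Hence $\mu[W',g]\to0$ pointwise, and so in $L^1(L)$. Also $\delta_{W'}\le e^{-R}$ on $W'\setminus C^-$. Fix a large $\Sigma$.

\emph{Step 2: handles.} Each component of $L\setminus W'$ meets $\p\Sigma$, because $L$ is connected. It also meets $\p L$, because $\Sigma$ is Runge. So $L$ arises from $\Sigma$ by attaching only $1$-handles and a collar. Let $\alpha$ be the union of the cores of these handles. It consists of finitely many disjoint smooth arcs in $\Int L$ which meet $\Sigma$ transversally and only at their endpoints.

We extend $g$ from a neighborhood of $\Sigma$ to a neighborhood of $\Sigma\cup\alpha$. On each arc, choose an immersed path in $\Ch$ which agrees with $g$ near the ends. Then choose a transversal derivative along the arc, equal to that of $g$ near the ends, so that the resulting differential preserves orientation and has dilatation at most $1/\sigma$. This is possible because the admissible transversal derivatives at a point form a convex set containing the conformal one. A smooth extension with these data is a local diffeomorphism of dilatation less than $2/\sigma$ near $\Sigma\cup\alpha$. We still call it $g$.

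Let $W^t$ be smoothly bounded regular neighborhoods which shrink to $\Sigma\cup\alpha$ as $t\to0$. Then $L\setminus W^t$ is a collar of $\p L$. Every point of $\bar W^t\setminus W'$ is joined to $\p W^t$ by a path of length $o(1)$, uniformly. Therefore
\[
\delta_{W^t}\le\delta_{W'}+o(1)\ \text{ on } W',\qquad \delta_{W^t}=o(1)\ \text{ on } W^t\setminus W' .
\]
By Lemma \ref{lm:stable}(b), $f[W^t,g]\to f[W',g]$ on each component of $W'$. Since the area of $W^t\setminus W'$ tends to zero, $\mu[W^t,g]\to\mu[W',g]$ in $L^1(L)$. Fix a small $t$ and put $W=W^t$. We may assume that $\delta_W\le2e^{-R}$ on $W\setminus C^-$.

\emph{Step 3: the collar.} Apply Proposition \ref{prp:collar} to $(W,g)$. By its parts (3) and (5), $\mu[W_N,g_N]\to\mu[W,g]$ in $L^1(L)$. By (3), (4) and \eqref{eq:far}, we have $\dist(o,f[W_N,g_N])\ge R-1$ on $W_N\setminus C^-$ for large $N$.

We now choose $\Sigma$, $t$ and $N$, in this order, with increasing accuracy. This gives a sequence of bordered pairs $(S_j,g_j)$ with $S_j\subset L$. Writing $f_j=f[S_j,g_j]$ and $\mu_j=\mu[S_j,g_j]$, we have:
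\begin{itemize}
\item $S_j\subset L$ is a homotopy equivalence, and each compact subset of $\Int L$ eventually lies in $S_j$;
\item $g_j=g$ on $V$, and $f_j\to f$ and $\mu_j\to0$ smoothly on $V$;
\item $\mu_j$ has dilatation at most $\Lambda/\sigma$, and $\mu_j\to0$ in $L^1(L)$;
\item $\dist(o,f_j)\ge R-1$ on $S_j\setminus C^-$.
\end{itemize}

\emph{Step 4: straightening.} Lemma \ref{lm:Beltrami} gives quasiconformal embeddings $\Phi_j$ of a fixed neighborhood of $L$ into $M$, with Beltrami differentials $\mu_j$. They converge to the inclusion uniformly, and in $C^\infty_{\rm loc}(V)$. For large $j$, put
\[
\Omega'=\Phi_j(S_j),\qquad f'=f_j\circ\Phi_j^{-1}.
\]
The map $\Phi_j$ is $1$-quasiconformal, hence biholomorphic, from $S_j$ with its second conformal structure onto $\Omega'$. So $f'$ is a smooth bordered $K$-surface of conformal type $\Omega'$. Since $\Phi_j$ is homotopic to the inclusion, $H_1(\Omega';\Z)\to H_1(M;\Z)$ is injective, and $\Omega'$ is Runge. The convergence of $\Phi_j$ gives $C\cup C'\subset\Omega'$, the estimate on $C$, and $\Phi_j(C^-)\subset C$. The last inclusion yields $\dist(o,f')\ge R-1$ on $\Omega'\setminus C$.
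\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm:A}}]
Let $f_0:\Omega\to\h$ be the given surface. Fix a compact set $C_0\subset\Omega$, an integer $k\ge1$ and $\varepsilon_0>0$. Let $M_1\subset M_2\subset\cdots$ be a compact exhaustion of $M$. Proposition \ref{prp:step} gives a bordered $K$-surface $f_1$ on a Runge domain $\Omega_1\supset C_0\cup M_1$, with $\|f_1-f_0\|_{C^k(C_0)}<\varepsilon_0$.

Suppose that $j\ge1$ and that a bordered $K$-surface $f_j$ of conformal type $\Omega_j$ has been constructed, where $\Omega_j\Subset M$ is a Runge domain containing $C_{j-1}\cup M_j$. Since $\delta_{\Omega_j}$ tends to zero at the boundary, there is a compact set $C_j\subset\Omega_j$ whose interior contains $C_{j-1}\cup M_j$ and the closure of $\{\delta_{\Omega_j}>e^{-j}\}$. Choose $0<\varepsilon_j<\varepsilon_{j-1}/2$ so small that every map into $\h$ which is $2\varepsilon_j$-close to $f_j$ in $C^1(C_j)$ is an immersion on $C_j$, at distance at most $1$ from $f_j$. Proposition \ref{prp:step} gives $f_{j+1}$ on $\Omega_{j+1}\supset C_j\cup M_{j+1}$ with
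\[
\|f_{j+1}-f_j\|_{C^{k+j}(C_j)}<\varepsilon_j,\qquad
\dist(o,f_{j+1})\ge j-1\ \text{ on }\Omega_{j+1}\setminus C_j .
\]
The sequence converges in $C^\infty_{\rm loc}(M)$ to an immersion $F:M\to\h$ with $\|F-f_0\|_{C^k(C_0)}<2\varepsilon_0$. The curvature and the second conformal structure pass to the limit, so $F$ is a $K$-surface of conformal type $M$. Finally, $\dist(o,F)\ge j-2$ on $C_{j+1}\setminus C_j$ for every $j\geq1$. Hence $F$ is proper.
\end{proof}

\section{Classification of conformal types and Klotz differentials}\label{sc:class}
We now combine Theorem \ref{thm:A} with the correspondence of \cite{IK}.

\subsection{Conformal types}\label{sbsc:B}
\begin{proof}[Proof of {\rm Theorem \ref{thm:B}}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear. A compact surface in $\h$ has positive Gaussian curvature at a point farthest from $o$, so $(2)\Rightarrow(1)$. For $(1)\Rightarrow(4)$, take a coordinate disk $\Omega\Subset M$. Map it conformally onto a surface at constant distance $d_0$ from a totally geodesic plane, and apply Theorem \ref{thm:A}.
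\end{proof}

\begin{remark}
Immersions cannot be replaced by embeddings in (4). A properly embedded $K$-surface bounds a convex set, so its Gauss map is injective. By \eqref{eq:Istar} and Theorem \ref{thm:Smith}, its conformal type is then quasiconformally equivalent to a domain in $\Ch$ which omits at least three points. This excludes $\C$, $\C\setminus\{0\}$ and all surfaces of positive genus.
\end{remark}

\subsection{Klotz differentials of proper and complete surfaces}\label{sbsc:C}
Let $U$ be $\C$ or a disk $\D_r=\{|z|<r\}$. Let $Q$ be holomorphic on $U$, and nonconstant if $U=\C$. Then \eqref{eq:Gauss} has exactly one solution $u[Q,U]$ for which $e^u|dz|^2$ is complete, and this solution satisfies $e^u>|Q|$; see \cite{Wan,WA,LM}. It defines the surface which corresponds to $Q$ in \cite{IK}. We write $\I[Q,U]$ for the induced metric of that surface.

\begin{proof}[Proof of {\rm Theorem \ref{thm:C}}]
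(1) Choose slightly larger disjoint open disks, relatively compact in $M$, on which the given differential is holomorphic. Their union $\Omega$ is Runge. By \cite{IK}, the differential is the Klotz differential of a weakly complete $K$-surface of conformal type $\Omega$. Apply Theorem \ref{thm:A} to this surface.

(2) The density of $\QD_{\rm p}(M)$ follows from (1). For the second assertion we use the complete metric $\rho_r|dz|^2$ of curvature $K$ on $\D_r$, given by
\[
\rho_r=\frac{4r^2}{|K|(r^2-|z|^2)^2},\qquad (\log\rho_r)_{z\bar z}=\frac{|K|}2\rho_r .
\]
Let $u$ solve \eqref{eq:Gauss} near $\bar\D_r$, with $e^u\ge|Q|$. At a maximum point of $e^u/\rho_r$ we have $e^u-|Q|^2e^{-u}\le\rho_r$, and hence $e^u\le\rho_r+|Q|$. Thus
\begin{equation}\label{eq:KO}
e^u\le\rho_r\Bigl(1+\sup_{\D_r}|Q|/\rho_r\Bigr)\quad\text{on }\D_r .
\end{equation}

Let $q$ be a nonconstant polynomial. We claim that $u_j=u[Q_j,M]$ converges to $u[q,U]$ in $C^\infty_{\rm loc}(U)$ in each of the following cases:
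\begin{enumerate}
\item[(i)] $U=M$, and $Q_j\to q$ locally uniformly on $M$;
\item[(ii)] $U=\D_r\Subset M$, and $Q_j=q+(z/r)^j$.
\end{enumerate}
By \eqref{eq:KO}, the $u_j$ are locally bounded above on $U$. They are bounded below at a point where $q\ne0$. As in the proof of Lemma \ref{lm:compact}, every subsequence has a further subsequence converging smoothly on $U$ to a solution $u$ for $q$, with $e^u\ge|q|$. By uniqueness, it suffices to show that $e^u|dz|^2$ is complete on $U$.

In case (i) with $M=\C$, this follows from $e^u\ge|q|$. In case (i) with $M=\D$, the metrics $e^{u_j}|dz|^2$ are complete with curvature at least $K$. So $e^{u_j}\ge\rho_1$ by Yau's Schwarz lemma \cite{Yau}. In case (ii), take $r<r'<r''$ with $\D_{r''}\subset M$. For large $j$ we have $e^{u_j}\ge|Q_j|\ge\rho_{r''}$ on $|z|=r'$. Since $(u_j)_{z\bar z}\le\frac12|K|e^{u_j}$, the maximum principle gives $e^{u_j}\ge\rho_{r''}$ on $\D_{r'}$. Letting $j\to\infty$ and then $r''\to r$, we get $e^u\ge\rho_r$. The claim is proved.

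For a positive integer $N$, let $\mathcal U_N\subset\QD(M)$ be the interior of the set of nonconstant $Q$ such that every divergent path from $0$ has $\I[Q,M]$-length at least $N$. Take $q$ and $r$ as in (ii). Since $q\,dz^2$ is bounded for the Poincar\'e metric of $\D_r$, the metric $\I[q,\D_r]$ is complete \cite[Corollary 3.1]{IK}. So some circle $|z|=r_1<r$ has distance more than $N$ from $0$ in this metric. By (ii), the same holds for $\I[Q_j,M]$ when $j$ is large. By (i), applied at the polynomial $Q_j$, it holds for $\I[Q,M]$ for all $Q$ in a neighborhood of $Q_j$. Thus $q+(z/r)^j\in\mathcal U_N$ for all large $j$.

As $q$ and $r$ are arbitrary, the open set $\mathcal U_N$ is dense. By Baire's theorem, $\bigcap_N\mathcal U_N$ is a dense $G_\delta$ set, and it is contained in $\QD_{\rm c}(M)$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item The identity map from $\C$ to $(\C,|K|\,\I[Q,\C])$ is harmonic, with Hopf differential $|K|Q\,dz^2$. So Theorem \ref{thm:C}(2) shows that a generic entire quadratic differential is the Hopf differential of a harmonic diffeomorphism from $\C$ \emph{onto} $\mathbb H^2$. This contains the existence theorem of \cite{CR}. The complement of $\QD_{\rm c}(\C)$ is also dense, since it contains the polynomials \cite{HTTW}.
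\item Theorem \ref{thm:C} does not decide whether an individual differential belongs to $\QD_0(M)$ or to $\QD_{\rm c}(M)$. We also do not know whether $\QD_{\rm p}(M)$ is dense in $\QD_0(M)$ for every open Riemann surface $M$.
\end{enumerate}
\end{remark}

\appendix
\section{The Beltrami equation on open Riemann surfaces}
Statements close to the following one appear in \cite{BR} and \cite{Fo}. Our proof adapts the classical method of Ahlfors and Bers.

\begin{lemma}\label{lm:Beltrami}
Let $L$ be a compact subset of an open Riemann surface $M$. Let $\mu_j$ be measurable Beltrami differentials supported in $L$, with $\|\mu_j\|_\infty\le\kappa<1$ and $\mu_j\to0$ in $L^1$. Then for large $j$ there are quasiconformal embeddings $\Phi_j$ of a fixed neighborhood of $L$ into $M$, with Beltrami differentials $\mu_j$, which converge uniformly to the inclusion. They converge in $C^\infty_{\rm loc}$ on every open set on which $\mu_j\to0$ smoothly.
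\end{lemma}

\begin{proof}
By \cite{GN} there is a holomorphic immersion $z:M\to\C$. Choose a smoothly bounded domain $V$ with $L\subset V\Subset M$, and regard it as a subset of its double $X$, a compact Riemann surface.

By Hodge theory, every $(0,1)$-form on $X$ decomposes as $\beta=\bp T\beta+\mathcal P\beta$. Here $\mathcal P$ is the projection onto the finite-dimensional space of harmonic forms, and $T:L^p\to W^{1,p}$ is bounded for $1<p<\infty$. Stokes' theorem gives $\|\p T\beta\|_2=\|\bp T\beta\|_2\le\|\beta\|_2$. By the Riesz--Thorin theorem we can therefore fix $p>2$ with $\kappa\|\p T\|_{L^p\to L^p}<1$.

Since $V$ is an open Riemann surface, there is a linear operator $T'$ with values in $C^\infty(V)$, factoring through $\mathcal P$, such that $\bp T'\beta=\mathcal P\beta$ on $V$. The norm of $\mu_j\p T'$ on $L^p$ is $O(\|\mu_j\|_p)$, which tends to zero. For large $j$, the equation
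\[
\beta_j=\mu_j\,(dz+\p T\beta_j+\p T'\beta_j)
\]
thus has a solution in $L^p$, and $\|\beta_j\|_p\to0$. The function $z_j=z+T\beta_j+T'\beta_j$ lies in $W^{1,p}_{\rm loc}(V)$ and satisfies $\bp z_j=\mu_j\p z_j$. Since $p>2$, it converges to $z$ locally uniformly on $V$.

Fix open sets $L\subset V''\Subset V'\Subset V$. For $x\in V'$ and large $j$, let $\Phi_j(x)$ be the unique point near $x$ with $z(\Phi_j(x))=z_j(x)$. Then $\Phi_j$ is quasiregular with Beltrami differential $\mu_j$, and it converges uniformly to the inclusion. Two points of $V''$ with the same image are close to each other. On a coordinate disk of fixed radius about one of them, $\Phi_j$ has degree one over that image. Since the local degrees of a quasiregular map are positive, the two points coincide. So $\Phi_j$ is an embedding on $V''$. The last assertion follows from interior elliptic estimates for the equation of $z_j-z$.
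\end{proof}

\begin{thebibliography}{99}
\bibitem{ACH} A.~Alarc\'on, I.~Castro-Infantes and J.~Hidalgo, \emph{Complete CMC-1 surfaces in hyperbolic space with arbitrary complex structure}, arXiv:2306.14482.
\bibitem{AL} A.~Alarc\'on and F.~J.~L\'opez, \emph{Minimal surfaces in $\R^3$ properly projecting into $\R^2$}, J. Differential Geom. \textbf{90} (2012), 351--381.
\bibitem{ATW} T.~K.-K.~Au, L.-F.~Tam and T.~Y.-H.~Wan, \emph{Hopf differentials and the images of harmonic maps}, arXiv:math/0005276.
\bibitem{BR} C.~J.~Bishop and L.~Rempe, \emph{Non-compact Riemann surfaces are equilaterally triangulable}, arXiv:2103.16702.
\bibitem{CR} P.~Collin and H.~Rosenberg, \emph{Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. (2) \textbf{172} (2010), 1879--1906.
\bibitem{Fo} F.~Forstneri\v c, \emph{Runge and Mergelyan theorems on families of open Riemann surfaces}, preprint, 2024.
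\bibitem{GN} R.~C.~Gunning and R.~Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. \textbf{174} (1967), 103--108.
\bibitem{HTTW} Z.-C.~Han, L.-F.~Tam, A.~Treibergs and T.~Wan, \emph{Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom. \textbf{3} (1995), 85--114.
\bibitem{IK} J.~Inoguchi and S.-P.~Kobayashi, \emph{A classification of constant Gaussian curvature surfaces in the three-dimensional hyperbolic space}, arXiv:2404.08235.
\bibitem{La1} F.~Labourie, \emph{Probl\`emes de Monge--Amp\`ere, courbes holomorphes et laminations}, Geom. Funct. Anal. \textbf{7} (1997), 496--534.
\bibitem{La2} F.~Labourie, \emph{Un lemme de Morse pour les surfaces convexes}, Invent. Math. \textbf{141} (2000), 239--297.
\bibitem{LM} Q.~Li and T.~Mochizuki, \emph{Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.
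\bibitem{MW} F.~Mart\'in and B.~White, \emph{Properly embedded, area-minimizing surfaces in hyperbolic 3-space}, J. Differential Geom. \textbf{97} (2014), 515--544.
\bibitem{RS} H.~Rosenberg and J.~Spruck, \emph{On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space}, J. Differential Geom. \textbf{40} (1994), 379--409.
\bibitem{S1} G.~Smith, \emph{Pointed $k$-surfaces}, Bull. Soc. Math. France \textbf{134} (2006), 509--557.
\bibitem{S2} G.~Smith, \emph{M\"obius structures, hyperbolic ends and $k$-surfaces in hyperbolic space}, arXiv:2104.03181.
\bibitem{S3} G.~Smith, \emph{On the asymptotic Plateau problem in Cartan--Hadamard manifolds}, arXiv:2107.14670.
\bibitem{Wan} T.~Y.-H.~Wan, \emph{Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space}, J. Differential Geom. \textbf{35} (1992), 643--657.
\bibitem{WA} T.~Y.-H.~Wan and T.~K.-K.~Au, \emph{Parabolic constant mean curvature spacelike surfaces}, Proc. Amer. Math. Soc. \textbf{120} (1994), 559--564.
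\bibitem{Yau} S.-T.~Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.
\end{thebibliography}
\end{document}
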